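# The Dirac locus of a spectrally large three-torus is a sphere: a proof without Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** F. Lin proved that on a spectrally large three-torus, the flat connections whose Dirac operator has kernel form a two-sphere, after a small generic perturbation. His proof uses monopole Floer homology. We give a direct proof from the Weitzenböck formula, the contraction principle and ordinary homology. It also gives an explicit bound for the size of the perturbation.

## 1. Introduction

Let $g$ be a Riemannian metric on $T^3=\mathbb R^3/2\pi\mathbb Z^3$. Let $\lambda=\lambda_1^*(g)>0$ be the least eigenvalue of the Hodge Laplacian $\Delta$ on coexact 1-forms. Let $\tilde s$ be the sum of the two least Ricci eigenvalues, and put $\kappa=\max(0,-\frac12\inf\tilde s)$. The metric is *spectrally large* if $\lambda>\kappa$. In that case set
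$$\alpha(g)=\frac{\lambda-\kappa}{3\sqrt\lambda}.$$

Identify $\theta\in\mathbb R^3$ with the closed form $\sum\theta_jdx_j$, and let $D_\theta$ be the spin Dirac operator twisted by $d+i\theta$. This identifies the torus of flat spin$^c$ connections modulo gauge with $\mathbb R^3/\mathbb Z^3$. For a smooth Hermitian endomorphism $A$ of the spinor bundle, put
$$\Sigma=\{\theta\in\mathbb R^3:\ker(D_\theta-A)\ne0\},\qquad \mathsf K=\Sigma/\mathbb Z^3 .$$
Call $A$ *simple* if $\dim_{\mathbb C}\ker(D_\theta-A)\le1$ for all $\theta$. We write $|A|$ for the pointwise operator norm.

**Theorem.** *Let $g$ be spectrally large. If $A$ is simple and $\sup|A|<\alpha(g)$, then $\mathsf K$ is a smoothly embedded two-sphere. The simple $A$ form a $C^0$-open and $C^\infty$-dense set.*

**Previous work.** With an unspecified bound in place of $\alpha(g)$, this is the main theorem of Lin [9]. His is the only proof I know of. It starts from the estimate of Lin and Lipnowski [8, 10], which excludes irreducible Seiberg–Witten solutions. It then uses the construction and invariance of monopole Floer homology, and its computation for $T^3$ [7]. To recover $\mathsf K$ from the Floer groups, it uses adapted Morse perturbations, the families index theorem, coupled Morse homology extended to manifolds with boundary, and the module structures of the groups.

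**What is new.** The proof below uses none of this Floer theory. It needs no four-dimensional equations, moduli spaces or index theorem. The Lin–Lipnowski estimate and the genericity statement are proved here in full. The explicit bound $\alpha(g)$ is also new. Section 7 recovers Lin's refinement about spin structures. We do not address his Floer-theoretic results for other manifolds.

**The idea.** We join the quadratic form $\langle\psi,(D_\theta-A)\psi\rangle$ to that of the flat metric through functions of $(\theta,\psi)$ that are *homogeneous of degree two in $\psi$ and have no critical points with $\psi\neq0$*. To do so, we add a large multiple of a smoothed signed square root of the helicity of $\psi$, change the metric, and remove the added term. After reduction to finite dimensions, the two families of projective quadrics are therefore isotopic, by an isotopy that moves $\theta$ a bounded distance. Comparing Betti numbers over large balls in $\mathbb R^3$ then determines $\mathsf K$.

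The reduction is that of Amann and Zehnder [2]. Projectivized sublevel sets of homogeneous functions appear in Givental's work [4]. Passing to the universal cover of the torus of connections follows [6]. Lemma 4 is a Hermitian version of the spectral sequence of Agrachev and Lerario [1].

**Tools.** Besides standard elliptic theory, Sobolev embeddings and algebraic topology, we use two classical theorems.

* *Rellich–Kato* [5, Theorem VII.3.9]. A real-analytic family $\mathcal D_s$, $s\in[0,1]$, of self-adjoint operators with fixed domain and compact resolvent has an orthonormal eigenbasis $\varphi_j(s)$, with eigenvalues $\nu_j(s)$, all real-analytic in $s$.
* *Unique continuation* [3], applied to $(D_\theta-A)^2$. A solution of $(D_\theta-A)\psi=0$ that vanishes on a nonempty open set is zero.

## 2. The Weitzenböck estimate

Apply Gram–Schmidt to the coordinate frame. The resulting frame $e_1,e_2,e_3$ identifies spinors with maps $T^3\to\mathbb C^2$. Let $\sigma_j$ be the Hermitian Pauli matrices, with $\sigma_1\sigma_2=i\sigma_3$. For a real 1-form $a$, put $\sigma(a)=\sum a(e_j)\sigma_j$, let $\nabla$ be the spin connection plus $ia$, and let
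$$D_a=-i\sum\sigma_j\nabla_j=D_0+\sigma(a).$$
(The opposite sign convention for $D_a$ amounts to replacing $A$ by $-A$.) With $\operatorname{curl}=*d$, the Weitzenböck formula is
$$D_a^2=\nabla^*\nabla+\tfrac14\operatorname{scal}+\sigma(\operatorname{curl}a).\tag{1}$$

The *current* of $\psi$ is the real 1-form $\xi$ with $\xi(e_j)=\langle\psi,\sigma_j\psi\rangle$. It satisfies $|\xi|=|\psi|^2$ and $\langle\psi,\sigma(a)\psi\rangle=\langle a,\xi\rangle$. We write $\|\cdot\|_p$ for the $L^p$ norm and omit $p$ when $p=2$.

**Lemma 1** (after [10]). *Let $D_a\psi=E\psi$, with all data smooth, $E$ Hermitian and $|E|\le\rho$. Then $\xi$ is coclosed, and $|\nabla\xi|\le2|\psi||\nabla\psi|$. If moreover $g$ is spectrally large, $\rho<\alpha(g)$ and $\xi$ is coexact, then*
$$I:=\int|\xi|\,\langle\operatorname{curl}a,\xi\rangle\le-c\,\|d\xi\|^2,\qquad c=c(g,\rho)>0 .$$

*Proof.* We have $\nabla_l\xi_k=2\operatorname{Re}\langle\sigma_k\psi,\nabla_l\psi\rangle$. Hence $\operatorname{div}\xi=2\operatorname{Re}\langle\psi,iE\psi\rangle=0$.

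Put $J_l=2\operatorname{Re}\langle\psi,i\nabla_l\psi\rangle$. The vectors $\sigma_1\psi,\sigma_2\psi,\sigma_3\psi,i\psi$ are orthogonal in $\mathbb C^2=\mathbb R^4$ and have length $|\psi|$. Therefore
$$4|\psi|^2|\nabla\psi|^2=|\nabla\xi|^2+|J|^2.\tag{2}$$
The identity $\sigma_lD_a=-i\nabla_l+\sum\epsilon_{ljk}\sigma_k\nabla_j$ gives $(\operatorname{curl}\xi-J)_l=2\operatorname{Re}\langle\sigma_l\psi,E\psi\rangle$. So $|\operatorname{curl}\xi-J|\le2\rho|\xi|$, and
$$\|J\|^2\ge\|d\xi\|^2-4\rho\|\xi\|\|d\xi\|.\tag{3}$$

Apply (1) to $\psi$, pair with $4|\psi|^2\psi$, integrate by parts and use (2):
$$\|\nabla\xi\|^2+\|J\|^2+2\big\|d|\psi|^2\big\|^2+\int\operatorname{scal}|\xi|^2+4I=4\operatorname{Re}\int\langle D_a(|\psi|^2\psi),E\psi\rangle .$$
The right side is at most
$$4\rho^2\|\xi\|^2+4\rho\|\xi\|\,\big\|d|\psi|^2\big\|\le6\rho^2\|\xi\|^2+2\big\|d|\psi|^2\big\|^2 .$$
Bochner's formula gives $\|\nabla\xi\|^2=\|d\xi\|^2-\int\operatorname{Ric}(\xi,\xi)$, and $\operatorname{scal}|\xi|^2-\operatorname{Ric}(\xi,\xi)\ge-2\kappa|\xi|^2$. Together with (3), this yields
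$$2I\le-\|d\xi\|^2+(\kappa+3\rho^2)\|\xi\|^2+2\rho\|\xi\|\|d\xi\| .$$
Finally $\|\xi\|\le\|d\xi\|/\sqrt\lambda$ and $3\rho\le\sqrt\lambda$. So we may take $c=(\lambda-\kappa-3\rho\sqrt\lambda)/(2\lambda)$. ∎

## 3. A deformation without critical points

Fix a spectrally large $g$ and an $A$ with $\sup|A|<\alpha(g)$. The standard flat metric $g_0$ is also spectrally large. Put $g_s=(1-s)g_0+sg$ for $s\in[0,1]$, with Dirac operators $D^s_a$. We regard $A$ as a matrix-valued function, so that it acts for every $s$. Fix $\mu_0>0$ with
$$\mu_0<\alpha(g_0),\qquad \sup|A|+\mu_0<\alpha(g).$$

For each $g_s$ we use a smoothed inverse of curl,
$$G=\operatorname{curl}\,(\delta+\Delta+\delta\Delta^3)^{-1},\qquad P=\operatorname{curl}\circ\,G,$$
where $\delta>0$. The operator $G$ is symmetric. It is bounded from $H^{-2}\supset L^1$ to $H^3\subset C^1$, and as such depends smoothly on $s$.

On a coexact eigenform with eigenvalue $y$, the operator $P$ is multiplication by $p(y)=y/(\delta+y+\delta y^3)\in(0,1)$. Let $\omega$ be the supremum of $(1-p(y))/\sqrt y$ over $y\ge\min_s\lambda_1^*(g_s)>0$. Then $\omega\to0$ as $\delta\to0$. For coexact $\xi$,
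$$\langle\xi-P\xi,\xi\rangle_{L^2}\le\omega\|\Delta^{1/4}\xi\|^2,\qquad\|\xi-P\xi\|\le\omega\|d\xi\|.\tag{4}$$

For the metric $g_s$ and $\psi\in H^1$, consider the following smoothed form of the three-dimensional Seiberg–Witten equations:
$$D^s_{\theta+\tau G\xi}\,\psi=(sA+\mu)\psi,\qquad\|\psi\|=1,\qquad\xi\perp_{L^2}dx_1,dx_2,dx_3.\tag{5}$$

**Lemma 2.** *There are $\delta,\tau_0>0$ such that every solution of (5) with $\tau\ge0$ and $|\mu|\le\mu_0$ has $\tau\le\tau_0$ and $0<s<1$.*

*Proof.* Constants $C$ depend only on $g$, $A$ and $\mu_0$. A solution is smooth by elliptic regularity. Its current is coclosed and orthogonal to the $dx_j$. It is therefore orthogonal to all closed forms, so it is coexact. The form $a=\theta+\tau G\xi$ has $\operatorname{curl}a=\tau P\xi$.

Pairing (1) with $\psi$ gives
$$\|\nabla\psi\|^2+\tau\langle P\xi,\xi\rangle_{L^2}\le C,$$
and both terms are nonnegative. The inequality $|d|\psi||\le|\nabla\psi|$ and Sobolev embedding give $\|\psi\|_6\le C$. Thus
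$$\|\xi\|_3\le C,\qquad\|\nabla\xi\|_{3/2}\le2\|\psi\|_6\|\nabla\psi\|\le C .$$
Since $W^{1,3/2}\subset H^{1/2}$, we get $\|\Delta^{1/4}\xi\|\le C$. Since $\|\xi\|_1=1$, we have $\|\xi\|^2\ge1/C$. So (4) gives $\langle P\xi,\xi\rangle_{L^2}\ge1/C-C\omega$. For all small $\delta$, this bounds $\tau$ by a constant $\tau_0$ independent of $\delta$.

If $s\in\{0,1\}$, then Lemma 1, (4) and the bound $\|\xi\|_6\le C\|d\xi\|$ for coexact forms give
$$c\|d\xi\|^2\le-\tau\int|\xi|\langle P\xi,\xi\rangle\le\tau\int|\xi|^2|\xi-P\xi|\le\tau_0\|\xi\|_3\|\xi\|_6\,\omega\|d\xi\|\le C\omega\|d\xi\|^2 .$$
As $\xi$ is coexact and nonzero, this is impossible for small $\delta$. ∎

Fix these $\delta$ and $\tau_0$. Multiplying spinors by $(\det g_s)^{1/4}$ identifies their $L^2$ spaces for all $s$, and we do so from now on. The smoothed *helicity*
$$h=h_s(\psi)=\langle G\xi,\xi\rangle_{L^2}$$
is a bounded quartic form on $L^2$, smooth in $s$. Say $|h|\le h_{\max}$ when $\|\psi\|=1$. Choose $t_0$, and then $\eta\in(0,1]$, such that
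$$t_0(h_{\max}^2+1)^{-1/4}>\tau_0,\qquad t_0\sqrt\eta\le\mu_0 .$$
For $0\le t\le t_0$ and $\psi\in H^1\setminus0$, define
$$F_{s,t}(\theta,\psi)=\langle\psi,(D^s_\theta-sA)\psi\rangle_{L^2}+t\,Q_s(\psi),\qquad Q_s=\frac{h}{(h^2+\eta^2\|\psi\|^8)^{1/4}} .$$
For $z\in\mathbb C^*$ and $m\in\mathbb Z^3$ we have
$$F(\theta,z\psi)=|z|^2F(\theta,\psi),\qquad F(\theta+m,e^{-im\cdot x}\psi)=F(\theta,\psi).\tag{6}$$

The $L^2$ gradient of $h$ is $4\sigma(G\xi)\psi$, and $\partial F/\partial\theta_j=\langle dx_j,\xi\rangle_{L^2}$. Hence a critical point of $F_{s,t}$ with $\|\psi\|=1$ solves (5) with
$$\tau=\frac{t\,(h^2+2\eta^2)}{(h^2+\eta^2)^{5/4}},\qquad\mu=\frac{t\,h\,\eta^2}{(h^2+\eta^2)^{5/4}} .$$
Here $\tau\ge t(h_{\max}^2+1)^{-1/4}$ and $|\mu|\le t\sqrt\eta\le\mu_0$. By Lemma 2, there are no critical points if $s=0$, if $s=1$, or if $t=t_0$.

Let $(s(u),t(u))$, $u\in[0,1]$, run smoothly along the three segments
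$$(0,0)\to(0,t_0)\to(1,t_0)\to(1,0),$$
pausing at the corners. Write $F_u=F_{s(u),t(u)}$. Then **no $F_u$ has a critical point**. The function $F_0$ is the quadratic form of the flat Dirac operator, and $F_1$ is that of $D_\theta-A$.

## 4. Reduction to matrices

Let $B_R\subset\mathbb R^3$ be the open ball of radius $R$ about $0$. For a family $M_i(\theta)$ of Hermitian $2n\times2n$ matrices and an open set $U$, put
$$\Omega_i^\pm(U)=\{(\theta,[v])\in U\times\mathbb{CP}^{2n-1}:\ \pm\langle v,M_i(\theta)v\rangle>0\}.$$

**Proposition 3.** *There is $L>0$ with the following property. For every $R$ there are an integer $n$ and smooth families $M_0,M_1$ of Hermitian $2n\times 2n$ matrices on $B_R$ such that:*

**(a)** *$\ker M_1(\theta)\cong\ker(D_\theta-A)$, and $\nabla_\theta\langle v,M_1(\theta)v\rangle\ne0$ for each nonzero $v$ in this kernel.*

**(b)** *$M_0(\theta)$ has $n$ eigenvalues of each sign if $\theta\notin\mathbb Z^3$, and $n-1$ of each sign if $\theta\in\mathbb Z^3$.*

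**(c)** *For an open ball $U$, let $U^+$ be the concentric ball with radius larger by $L$. If $U^{++}\subset B_R$, then for $i=0,1$ the inclusion $\Omega_i^\pm(U)\subset\Omega_i^\pm(U^{++})$ factors as*
$$\Omega_i^\pm(U)\to\Omega_{1-i}^\pm(U^+)\to\Omega_i^\pm(U^{++}),$$
*through continuous maps that move $\theta$ by at most $L$.*

*Proof.* Write
$$\tfrac12\nabla_\psi F_u=\mathcal D_s\psi+\mathcal N(\psi),\qquad\mathcal D_s=D_0^s-sA,\qquad\mathcal N(\psi)=\sigma(\theta)\psi+\tfrac t2\nabla Q_s(\psi).$$
The map $\mathcal N$ takes values in $L^2$ and is smooth in $u$, $\theta$ and $\psi\in L^2\setminus0$. It satisfies $\mathcal N(z\psi)=z\mathcal N(\psi)$, and we set $\mathcal N(0)=0$. The Hessian of $Q_s$ is homogeneous of degree zero, and it is bounded on the unit sphere because $\eta>0$. So $\mathcal N$ is globally Lipschitz on $L^2$, uniformly in $u$ and in bounded $\theta$.

*The constant $L$.* Consider the solutions $(u,\theta,\psi)$ of $\mathcal D_s\psi=-\mathcal N(\psi)$ with $\|\psi\|=1$ and $\theta\in[0,1]^3$. They are bounded in $H^1$, so any sequence of them subconverges in $L^2$. By the equation it then converges in $H^1$. On this compact set $\nabla_\theta F_u\ne0$, by Section 3. Using (6), we obtain $L$ such that, for all $u$ and all $\theta\in\mathbb R^3$,
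$$|\partial_uF|<L\,|\nabla_\theta F|\qquad\text{whenever }\psi\ne0\text{ and }\nabla_\psi F=0.\tag{7}$$

*Elimination of high modes.* Fix $R$, and let $\ell$ be a Lipschitz constant for $\mathcal N$ when $|\theta|\le R$. The coefficients of $\mathcal D_s$ are analytic in $s$, so Rellich–Kato provides $\varphi_j(s)$ and $\nu_j(s)$. By ellipticity,
$$|\nu_j'|=|\langle\varphi_j,\mathcal D_s'\varphi_j\rangle_{L^2}|\le C(1+|\nu_j|).$$
So for large $\Lambda>R$, every branch with $|\nu_j(0)|>\Lambda$ has $|\nu_j(s)|>2\ell$ for all $s$.

Let $V_s$ be the span of the remaining $\varphi_j(s)$. The space $V_0$ is the sum of the spaces $e^{im\cdot x}\mathbb C^2$ with $|m|\le\Lambda$, so it has even dimension $2n$. Identify each $V_s$ with $\mathbb C^{2n}$ using the $\varphi_j(s)$.

Let $\mathcal R_s$ equal $0$ on $V_s$ and $\mathcal D_s^{-1}$ on $V_s^\perp$. This is a smooth family of operators $L^2\to H^1$, with norm at most $1/(2\ell)$ on $L^2$. By the contraction principle, for each $v\in V_s$ the equation
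$$\psi=v-\mathcal R_s\mathcal N(\psi)$$
has a unique solution $\psi(u,\theta,v)\in H^1$. It is the unique spinor with $V_s$-component $v$ at which $\nabla_\psi F\in V_s$. It commutes with complex scaling of $v$, and by the implicit function theorem it is smooth for $v\ne0$.

Put $\hat F_u(\theta,v)=F_u(\theta,\psi(u,\theta,v))$. The chain rule gives $\nabla_v\hat F=\nabla_\psi F$. Where this vanishes, it also gives $\partial_u\hat F=\partial_uF$ and $\nabla_\theta\hat F=\nabla_\theta F$. Thus $\hat F$ satisfies (7) with the same $L$.

For $u=0,1$ the map $\mathcal N$ is complex linear, and hence so is $v\mapsto\psi$. So $\hat F_u=\langle v,M_u(\theta)v\rangle$ for a Hermitian matrix $M_u(\theta)$. The map $v\mapsto\psi$ identifies the kernels in (a), and (7) gives the rest of (a). For $u=0$ we have $\psi=v$, and $M_0(\theta)=\bigoplus_{|m|\le\Lambda}\sigma(m+\theta)$ has eigenvalues $\pm|m+\theta|$. This proves (b).

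*The isotopy.* Consider $f=\hat F/|v|^2$ on $[0,1]\times B_R\times\mathbb{CP}^{2n-1}$. Near a zero of $f$, define
$$X=-\partial_uf\,\frac{\nabla_vf}{|\nabla_vf|^2}\quad\text{if }\nabla_vf\ne0\text{ at that zero},\qquad X=-\partial_uf\,\frac{\nabla_\theta f}{|\nabla_\theta f|^2}\quad\text{otherwise}.$$
By (7), in a small neighbourhood $X$ is well defined and its $\theta$-component has length less than $L$. In both cases $(\partial_u+X)f=0$.

Patch these fields, and the zero field on $\{f\ne0\}$, by a partition of unity. The bound persists, and $(\partial_u+X)f=0$ near the zero set. So the flow of $\partial_u+X$ preserves the sign of $f$ and moves $\theta$ at speed less than $L$. Flowing from $u=i$ to $u=1-i$ and back gives (c). ∎

## 5. The topology of $\mathsf K$

Homology has rational coefficients, and $b(\cdot)$ denotes the total Betti number.

**Lemma 4.** *Let $M$ be a continuous family of Hermitian matrices on an open set $U\subset\mathbb R^3$. For $k\ge0$, let $U_k$ be the open set where $M$ has more than $k$ negative eigenvalues. Then $H_*(\Omega^-(U))$ has a finite filtration whose graded pieces are the groups $H_p(U_k)$, placed in degree $p+2k$. The piece $H_0(U_k)$ is a subspace of $H_{2k}(\Omega^-(U))$. All of this is natural for inclusions of open sets. The same holds for $\Omega^+$ and positive eigenvalues.*

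*Proof.* Let $\mathbb P$ be the projective space, of real dimension $d$. Use the Leray spectral sequence with compact supports of $\pi:\Omega^-(U)\to U$,
$$E_2^{a,q}=H_c^a(U;R^q\pi_!\mathbb Q)\ \Rightarrow\ H_c^{a+q}(\Omega^-(U))=H_{3+d-a-q}(\Omega^-(U)).$$
The stalk of $R^q\pi_!\mathbb Q$ at $\theta$ is $H_c^q(\pi^{-1}\theta)=H_{d-q}(\pi^{-1}\theta)$. The fibre deformation retracts onto the projectivized negative eigenspace, so this group injects into $H_{d-q}(\mathbb P)$.

Hence the natural map to the constant sheaf $H^q(\mathbb P)$ identifies $R^{d-2k}\pi_!\mathbb Q$ with the constant sheaf $\mathbb Q$ on $U_k$, extended by zero. The odd rows vanish, and
$$E_2^{3-p,\,d-2k}=H_c^{3-p}(U_k)=H_p(U_k).$$
The only possible differential is $d_3$, and its source is $H_3(U_k)=0$. The column $p=0$ is the smallest step of the filtration. Extension by zero gives naturality. ∎

For a ball $U\subset B_R$ and the family $M_0$, Proposition 3(b) gives $U_k=U$ for $k<n-1$, $U_{n-1}=U\setminus\mathbb Z^3$, and $U_k=\emptyset$ for $k\ge n$. Therefore
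$$b(\Omega_0^\pm(U))=n+\#(U\cap\mathbb Z^3),\qquad H_{2n}(\Omega_0^\pm(U))=H_2(U\setminus\mathbb Z^3)=\mathbb Q^{U\cap\mathbb Z^3}.\tag{8}$$
Inclusions of balls induce injections on $H_*(\Omega_0^\pm)$. In degree $2n$ these are the coordinate inclusions.

**Lemma 5.** *Suppose $M_1$ has more than $n$ negative eigenvalues along a path in $B=B_{R-2L}$. Then the endpoints of the path are at most $2L$ apart. The same holds for positive eigenvalues.*

*Proof.* Otherwise choose small balls $U,W\subset B$ about the endpoints with $U^+\cap W^+=\emptyset$. By Lemma 4 with $k=n$, the two endpoints define the same class in $H_{2n}(\Omega_1^-(B))$. This class comes both from $\Omega_1^-(U)$ and from $\Omega_1^-(W)$, and it remains nonzero in $\Omega_1^-(B^{++})$.

By Proposition 3(c), its image in $H_{2n}(\Omega_0^-(B^+))=\mathbb Q^{B^+\cap\mathbb Z^3}$ is nonzero, and is supported both in $U^+$ and in $W^+$. This is a contradiction. ∎

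**Proof that $\mathsf K$ is a sphere.** Let $A$ be simple. Let $\beta_0\le\dots\le\beta_{2n-1}$ be the eigenvalues of $M_1$, and put $\Sigma_k=\{\beta_k=0\}$. By Proposition 3(a), $\Sigma\cap B_R$ is the disjoint union of the $\Sigma_k$. Near $\Sigma_k$ the eigenvalue $\beta_k$ is simple, hence smooth, and it has nonzero gradient. Since $R$ is arbitrary, $\mathsf K$ is a smooth closed orientable surface.

*Step 1: the components of $\Sigma$ are compact.* Take a path in $\Sigma$, and choose $R$ so that it lies in $B_{R-2L}$. It lies in a single $\Sigma_k$. Push it slightly into $\{\beta_k<0\}$ if $k\ge n$, and into $\{\beta_k>0\}$ if $k<n$. Lemma 5 shows that its endpoints are at most $2L$ apart. As $L$ does not depend on $R$, every component is compact.

A compact component has trivial stabilizer in $\mathbb Z^3$. It therefore maps diffeomorphically onto a component of $\mathsf K$.

*Step 2: $b(\mathsf K)\le2$.* Put $\Omega_i=\Omega_i^+\sqcup\Omega_i^-$. By Lemma 4, the associated graded space of $H_*(\Omega_1(U))$ is
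$$\bigoplus_{k=0}^{2n-1}H_*(U\setminus\Sigma_k).\tag{9}$$
Take $B=B_r$ and $R=r+2L$. Let $S$ be the union of the components of $\Sigma$ contained in $B$, and put $S_k=S\cap\Sigma_k$. We claim that the composite
$$H_*(B\setminus\Sigma_k)\to H_*(B^{++}\setminus\Sigma_k)\to H_*(\mathbb R^3\setminus S_k)$$
is onto a space of dimension $1+b(S_k)$.

This is clear if $S_k$ is empty. Otherwise let $N\subset B$ be a thin tubular neighbourhood of $S_k$. Then $N\setminus S_k$ lies in $B\setminus\Sigma_k$ and is homotopy equivalent to two copies of $S_k$. The Mayer–Vietoris isomorphism
$$\tilde H_*(N\setminus S_k)\cong\tilde H_*(N)\oplus\tilde H_*(\mathbb R^3\setminus S_k)$$
proves the claim.

The rank of a filtered map is at least that of its associated graded map. So $H_*(\Omega_1(B))\to H_*(\Omega_1(B^{++}))$ has rank at least $2n+b(S)$. This map factors through $H_*(\Omega_0(B^+))$, and (8) gives
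$$b(S)\le2\,\#(B_{r+L}\cap\mathbb Z^3).$$
By Step 1, $S$ contains $(1+o(1))\operatorname{vol}B_r$ copies of each component of $\mathsf K$. Dividing by $\operatorname{vol}B_r$ and letting $r\to\infty$ gives $b(\mathsf K)\le2$.

*Step 3: $\mathsf K$ is nonempty.* Otherwise $b(\Omega_1(B^+))=2n$ by (9). But the injection $H_*(\Omega_0(B))\to H_*(\Omega_0(B^{++}))$ factors through $H_*(\Omega_1(B^+))$, and by (8) it has rank at least $2n+2$.

A nonempty closed orientable surface with total Betti number at most $2$ is a two-sphere. ∎

## 6. Simple perturbations are generic

Openness follows from upper semicontinuity of the kernel dimension and compactness of $\mathbb R^3/\mathbb Z^3$.

For density, fix any $A$, and let $W$ be a complex 2-plane in some $\ker(D_\theta-A)$. We claim that every Hermitian form on $W$ equals $\langle\psi,A'\psi\rangle_{L^2}$ for some smooth Hermitian $A'$. If not, diagonalize a nonzero linear functional annihilating all these forms. This gives a basis $\psi_1,\psi_2$ of $W$ and real numbers $c_1,c_2$, not both zero, with
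$$c_1\psi_1\psi_1^*+c_2\psi_2\psi_2^*\equiv0 .$$
Taking traces shows $c_1c_2<0$, so after rescaling $\psi_1\psi_1^*=\psi_2\psi_2^*$. On a small ball where $\psi_1\neq0$, we then have $\psi_2=e^{i\chi}\psi_1$ with $\chi$ real. The Dirac equation gives $\sigma(d\chi)\psi_1=0$, so $\chi$ is constant. By unique continuation, $\psi_1$ and $\psi_2$ are linearly dependent. This contradiction proves the claim.

The set of pairs $(\theta,W)$ is compact modulo gauge. So one finite-dimensional space $\mathcal A$ of endomorphisms $A'$ suffices in the claim for all of them. By the same compactness, it still suffices when $A$ is replaced by any point of a small neighbourhood $\mathcal O$ of $A$ in $A+\mathcal A$.

For $d\ge2$, let $Z_d\subset\mathcal O\times\mathbb R^3$ be the set where the kernel has dimension exactly $d$. Near one of its points, $Z_d$ is the zero set of a smooth Hermitian $d\times d$ matrix, namely the Schur complement of the operator onto the kernel at that point. The derivative of this matrix in the direction $A'$ is the form $-\langle\psi,A'\psi\rangle_{L^2}$ on that kernel. By the claim, the derivative has rank at least $4$.

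So $Z_d$ is covered by countably many submanifolds of dimension $\dim\mathcal O-1$, and its projection to $\mathcal O$ has measure zero. Almost every point of $\mathcal O$ is therefore simple. This completes the proof of the Theorem. ∎

## 7. The position of the spin structures

The eight spin structures are the points of $\frac12\mathbb Z^3/\mathbb Z^3$. The point $0$ is the spin structure $\mathsf s_0$ of the coordinate framing, the only one with harmonic spinors for the flat metric. The following is Lin's second theorem, with its smallness hypothesis in the form used in his proof.

**Corollary.** *In the setting of the Theorem, write $A=w+A_0$, with $w$ a real function and $A_0$ traceless. Suppose $D_\theta-w-tA_0$ is invertible for all $\theta\in\frac12\mathbb Z^3$ and $0\le t\le1$. Then the ball bounded by $\mathsf K$ contains $\mathsf s_0$ and no other spin structure.*

*Proof.* Fix $\theta_*\in\frac12\mathbb Z^3$. Run Section 4 with $\mathcal D_s=D^s_{\theta_*}-sA$, with $\sigma(\theta-\theta_*)$ in place of $\sigma(\theta)$ in $\mathcal N$, and with $\Lambda>R+|\theta_*|$. Then $M_i(\theta_*)=\mathcal D_i|_{V_i}$. So the numbers of negative eigenvalues of $M_0(\theta_*)$ and $M_1(\theta_*)$ differ by the spectral flow of $\mathcal D_s$.

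By the hypothesis, this equals the spectral flow of $D^s_{\theta_*}-sw$. That is even, because these operators are quaternionic linear. By Proposition 3(b), the number of negative eigenvalues of $M_1(\theta_*)$ is therefore congruent to $n$ modulo $2$ exactly when $\theta_*\notin\mathbb Z^3$.

The spheres of $\Sigma$ are disjoint translates of one sphere, so they are not nested, and their common exterior is connected and unbounded. At any given exterior point, Lemma 5 shows that $M_1$ has exactly $n$ negative eigenvalues once $R$ is large. Crossing a sphere changes this number by one. Hence $\theta_*$ lies inside a sphere exactly when $\theta_*\in\mathbb Z^3$. ∎
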